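\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mc}{\mathbb C}
\newcommand{\mq}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lead}{\operatorname{lead}}

\title[Quantum moduli algebras over arbitrary ground rings]{Quantum Moduli Algebras over Arbitrary Ground Rings: Noetherianity, Fraction Rings at All Roots of 1, and Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quantum moduli algebra of a punctured surface and a complex semisimple Lie algebra has a basis over $\mz[q^{\pm1/D}]$ which multiplies, up to units and lower terms, like the monomials on an affine toric variety. Hence it is finitely generated and Noetherian over every Noetherian ground ring. At every root of unity, and in every characteristic, we show that the moduli algebra and the graph algebra are maximal orders, finite over their centers, and we compute their PI degrees. Finally, we show that for generic $q$ the skein algebra of a closed surface of genus at least $2$ has no zero divisors.
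\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex semisimple Lie algebra and $G$ the corresponding simply connected group. The graph algebra $\Ll_{g,n}$ and its invariant subalgebra, the quantum moduli algebra $\Mm_{g,n}$, quantize the varieties of $G$-representations and of $G$-characters of a surface of genus $g$ with $n+1$ punctures. They originate in \cite{AGS,BuR}.

Baseilhac and Roche \cite[Theorem 1.1]{BR} proved that $\Ll_{0,n}$ and $\Mm_{0,n}$ are Noetherian and finitely generated over $\mc(q)$, and that so is the integral form of $\Ll_{0,n}$. They left open the case of the integral form of $\Mm_{0,n}$. Their argument for invariants needs a Reynolds operator, and there is none over $\mc[q^{\pm1}]$. With Faitg \cite{BFR}, they extended the results over the field of rational functions to every genus, and identified $\Mm_{g,n}$ with a skein algebra. That paper leaves open the integral statements in positive genus, and asks whether skein algebras of closed surfaces are domains.

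At roots of unity of odd order, with some coprimality conditions, the PI degrees of $\Ll_{g,n}$ and of its invariants under the \emph{small} quantum group were computed in \cite{BR} for $g=0$ and in \cite{BFR2} in general; see also \cite{GJS}. These invariants strictly contain the specialization of $\Mm_{g,n}$, a study of which is announced in \cite{BFR2}. Skein-theoretic methods give such finiteness results and PI degrees for $\mathfrak{sl}_2$ \cite{PS,FKL}, for $\mathfrak{sl}_3$ \cite{FS,KW}, and for stated $\mathfrak{sl}_n$-skein algebras \cite{KaW}.

Here we treat punctured surfaces with no restriction on $\mathfrak g$, on the genus, on the ground ring or on $q$. We then answer the question on closed surfaces in genus at least $2$.

\subsection{Statement of results}
Put $A=\mz[v^{\pm1}]$, where $v=q^{1/D}$ (see Section \ref{not}), and let $\kk$ be a commutative $A$-algebra. We write $\Ll^\kk_{g,n}=\Ll^A_{g,n}\otimes_A\kk$, and denote by $\Mm^\kk_{g,n}$ its subalgebra of invariants under Lusztig's divided power quantum group.

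\begin{teo}\label{T1}
We have $\Mm^\kk_{g,n}=\Mm^A_{g,n}\otimes_A\kk$. The $\kk$-algebras $\Ll^\kk_{g,n}$ and $\Mm^\kk_{g,n}$ are finitely generated. They are left and right Noetherian if $\kk$ is Noetherian, domains if $\kk$ is a domain, and maximal orders if $\kk$ is a field.
\end{teo}

In genus $0$ the algebras are defined over $\mz[q^{\pm1}]$. Finite generation and Noetherianity descend along the free extension which adjoins $v$, so Theorem \ref{T1} settles the problem left open in \cite{BR}.

Now let $\kk$ be a field in which $v$ is a root of unity. For a root $\alpha$, let $l_\alpha$ be the order of $q^{(\alpha,\alpha)}$ in $\kk^\times$, and put $l_i=l_{\alpha_i}$. Define
\[
X=\{\lambda\in P: q^{2(\lambda,\mu)}=1\text{ for all }\mu\in P\},\qquad Q_1=\textstyle\bigoplus_i l_i\mz\alpha_i .
\]
Let $\kappa^2$ be the index of the radical of the $\{\pm1\}$-valued alternating form $q^{(\cdot,\cdot)}$ on $Q_1$. Thus $\kappa$ is a power of $2$, equal to $1$ if $q$ has odd order.

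\begin{teo}\label{T2}
Let $\kk$ be any field in which $v$ is a root of unity. Then $\Ll^\kk_{g,n}$ and $\Mm^\kk_{g,n}$ are finite modules over their centers, which are finitely generated normal domains. Their fraction rings are division algebras, and
\begin{align*}
\operatorname{PIdeg}\Ll^\kk_{g,n}&=\kappa\,|P/X|^g\prod_{\alpha>0}l_\alpha^{\,2g+n},\\
\operatorname{PIdeg}\Mm^\kk_{g,n}&=|P/X|^g\prod_{\alpha>0}l_\alpha^{\,2g+n-1}\prod_{i=1}^m l_i^{-1}\qquad(2g+n\geq2).
\end{align*}
\end{teo}

For $g=0$, with $q$ of odd order and all $l_\alpha=l$, these are the numbers $l^{nN}$ and $l^{N(n-1)-m}$ of \cite[Theorem 1.3]{BR}. The first formula also proves a conjecture from \cite{BFR2} (Corollary \ref{conj}).

The skein algebra of the closed surface of genus $g$ is a quotient of $\Mm_{g,0}$. Quotients of $\Mm^\kk_{g,0}$ inherit finite generation, Noetherianity and finiteness over the center, but absence of zero divisors needs a separate argument.

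\begin{teo}\label{T3}
For every $\mathfrak g$ and every $g\geq2$, the $\mathfrak g$-skein algebra over $\mc(q^{1/D})$ of the closed oriented surface of genus $g$ is a domain.
\end{teo}

We do not settle this last property for the torus, nor for specializations of $q$.

Theorems \ref{T1} and \ref{T2} come from a toric degeneration over $A$ (Theorem \ref{toric}). The use of string parameters for such degenerations is due to Caldero \cite{Ca}, building on work of Berenstein--Zelevinsky and Littelmann; see \cite{BZ,Lit}. Manon \cite{Ma} applied it to character varieties at $q=1$, and Rigal--Zadunaisky \cite{RZ} studied ring-theoretic consequences of quantum toric degenerations. Related invariant algebras are studied for generic $q$ in \cite{IO}. The additional point here is to determine the leading terms of the invariants over every field simultaneously. The trace argument of Proposition \ref{center} is borrowed from the theory of totally ramified division algebras \cite{TW}. For Theorem \ref{T3}, we use roots of unity of large prime order to show that no part of the algebra is lost at $q=1$.

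\subsection{Basic notations}\label{not}
The rank of $\mathfrak g$ is $m$, and $N$ is the number of positive roots. We write $P\supset Q$ for the weight and root lattices, $P_+$ for the dominant weights, and $Q_+$ for the monoid generated by the simple roots $\alpha_i$. The inner product is normalized as in \cite{BR}, with $(\alpha_i,\alpha_i)=2d_i$. Let $D$ be the exponent of $P/Q$. We put $q^x=v^{Dx}$ and $q_i=q^{d_i}$.

We fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group $W$, and put $\lambda^*=-w_0\lambda$. We order $P$ totally, first by height and then lexicographically in a fixed basis. This order is compatible with addition, and nonzero elements of $Q_+$ are positive. Finally, $r=2g+n\geq1$, and we often write $\Ll$, $\Mm$ for $\Ll_{g,n}$, $\Mm_{g,n}$.

\section{Background results}

\subsection{On $\Oo$, $\Ll_{g,n}$ and $\Mm_{g,n}$}
We follow the conventions of \cite[Section 2]{BR}. Let $U$ be Lusztig's integral form over $A$, with
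\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\]
Modules are $P$-graded and integrable. A vector is \emph{invariant} if it has weight $0$ and is killed by all $E_i^{(k)},F_i^{(k)}$ with $k\geq1$. The $R$-matrix $R=\sum R_{(1)}\otimes R_{(2)}$ satisfies $R\Delta=\Delta^{\rm cop}R$, and factors as $R=\Theta\hat R$. Here $\Theta$ acts by $q^{(\mu,\nu)}$ on vectors of weights $\mu,\nu$. The nonconstant terms of $\hat R^{\pm1}$ lie in $U^+_\beta\otimes U^-_{-\beta}$ with $\beta\in Q_+\setminus\{0\}$.

Let $(\Oo,\star)$ be the quantum function algebra over $A$, with coregular actions $\rhd,\lhd$. It has two commuting right actions of $U$, which we call its \emph{slots} $-$ and $+$:
\[
\alpha\cdot_-x=\alpha\lhd x,\qquad \alpha\cdot_+x=S(x)\rhd\alpha .
\]
In a right module $F_i$ raises weights and $E_i$ lowers them. We therefore denote the right actions of $F_i^{(k)}$ and $E_i^{(k)}$ by $e_i^{(k)}$ and $f_i^{(k)}$. Since $R\Delta=\Delta^{\rm cop}R$, the product
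\[
\alpha\bullet\beta=\textstyle\sum (R_{(2)}\rhd\alpha)\star(R_{(1)}\rhd\beta)
\]
is equivariant for both slots.

The algebra $\Ll^A_{g,n}$ is $\Oo^{\otimes r}$, with the coadjoint action. This is the tensor product of its $2r$ slot actions, the slot $-$ of each factor preceding its slot $+$. The product of $\Ll_{0,1}$ is
\[
\alpha\beta=\textstyle\sum(\alpha\cdot_+R_{(2)})\bullet(\beta\cdot_-R_{(1)}).
\]
The product of $\Ll_{1,0}=\Ll_{0,1}\otimes\Ll_{0,1}$ is written with four copies of $R$ (see \cite{BFR}):
\[
(\beta\otimes\alpha)(\beta'\otimes\alpha')=\textstyle\sum\beta\big(R^4_{(2)}R^3_{(1)}\rhd\beta'\lhd R^1_{(1)}R^2_{(1)}\big)\otimes\big(R^3_{(2)}S(R^1_{(2)})\rhd\alpha\lhd R^2_{(2)}R^4_{(1)}\big)\alpha' .
\]
It is the braided tensor product with one of its four crossings inverted. In general, $\Ll_{g,n}$ is the braided tensor product of $g$ blocks $\Ll_{1,0}$ and $n$ blocks $\Ll_{0,1}$.

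We number the slots $1,\dots,2r$, block after block. In a block $\Ll_{0,1}$ the order is $-,+$. In a block $\Ll_{1,0}$, with elements $\beta\otimes\alpha$, the order is $\beta^-,\alpha^-,\beta^+,\alpha^+$. Denote by $\bar\jmath$ the other slot of the tensor factor containing the slot $j$. The formulas above give the following description of the product.

\begin{itemize}
\item[(P)] To compute $xy$, one applies to $x\otimes y$ an ordered product of operators, one for each pair of slots $h<j$, and then multiplies factor by factor with $\bullet$. The operator for $h<j$ is either $R$, with first leg in the slot $h$ of $y$ and second leg in the slot $j$ of $x$, or $R^{-1}$, with first leg in the slot $h$ of $x$ and second leg in the slot $j$ of $y$.
\end{itemize}

The second case occurs only for the pair $\alpha^-<\beta^+$ of a block $\Ll_{1,0}$.

\subsection{Canonical bases and strings}
Let $B(\lambda)$ be the crystal of the simple module $V(\lambda)$. We use four standard facts.

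\begin{itemize}
\item[(B1)] The dual canonical basis of $\Oo$ consists of elements $\phi(\lambda;b,b')$, with $\lambda\in P_+$, $b\in B(\lambda)$, $b'\in B(\lambda^*)$, of weights $\wt b$ and $\wt b'$ in the slots $-$ and $+$. The span $\Oo_\lambda$ of the $\phi(\mu;b,b')$ with $\mu\in\lambda-Q_+$ is stable under both slots, and $\Oo_\lambda\star\Oo_\mu\subset\Oo_{\lambda+\mu}$. Its quotient $\gr_\lambda$ by the terms with $\mu\neq\lambda$ is a tensor product of two dual Weyl modules with their upper global bases. See \cite{K2}, \cite[Chapter 29]{Lu} and \cite[Section 2.2.2]{BR}.
\item[(B2)] In the slot $-$ of $\gr_\lambda$, the vector $e_i^{(k)}\phi(\lambda;b,b')$ is $0$ if $k>\varepsilon_i(b)$, and is a unit of $A$ times $\phi(\lambda;\tilde e_i^kb,b')$ if $k=\varepsilon_i(b)$. The same holds in the slot $+$. See \cite[Lemma 5.1.1]{K2}.
\item[(B3)] The \emph{string} of $b\in B(\lambda)$ is $(a_1,\dots,a_N)$, where $a_t=\varepsilon_{i_t}(\tilde e_{i_{t-1}}^{a_{t-1}}\cdots\tilde e_{i_1}^{a_1}b)$. The element $\tilde e_{i_N}^{a_N}\cdots\tilde e_{i_1}^{a_1}b$ is the highest one, so the string determines $b$. The pairs ($\lambda$, string) are the lattice points of a full-dimensional rational polyhedral cone. Changes of reduced expression are piecewise linear, so each $\varepsilon_i$ is a homogeneous piecewise linear function of the string. See \cite{Lit,BZ}.
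\item[(B4)] $V(\mu)\otimes V(\lambda)$ is the direct sum of the $V(\mu+\wt b)$, over the $b\in B(\lambda)$ such that $\varepsilon_i(b)\leq\langle\mu,\alpha_i^\vee\rangle$ for all $i$. See \cite{K1}.
\end{itemize}

Let $\delta_\lambda\in\gr_\lambda$ be the basis vector for which $b$ and $b'$ are highest. Up to a unit, it is the coefficient of $V(\lambda)$ between the highest covector and the lowest vector. The embedding $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ is split over $A$ \cite[27.1.7]{Lu}, so it identifies the highest weight spaces and the lowest weight spaces. Moreover $R$ acts by $q^{(\lambda,\mu)}$ on both. Therefore
\begin{equation}\label{top}
\delta_\lambda\bullet\delta_\mu=\delta_\mu\bullet\delta_\lambda\in A^\times\delta_{\lambda+\mu}\qquad\text{in }\gr_{\lambda+\mu}.
\end{equation}

\section{Noetherianity and finiteness}

\subsection{Leading terms in $\Ll$}
Consider the lattice
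\[
\Lambda=\{\xi=(\lambda_j,a_{j,t})\in P^{2r}\times\mz^{2rN}:\lambda_{\bar\jmath}=\lambda_j^*\}.
\]
We define linear functions on $\Lambda$ by
\[
\theta_{j,t}=\lambda_j-\sum_{u>t}a_{j,u}\alpha_{i_u}\quad(0\leq t\leq N),\qquad \nu_j=\theta_{j,0},\qquad\sigma_j=\nu_1+\dots+\nu_j ,
\]
with $\sigma_0=0$. The \emph{degree} of $\xi$ is the sum of the heights of the $\lambda_j$.

By (B1) and (B3), $\Ll^A$ has a basis $(\phi_\xi)_{\xi\in\Xi}$, where $\Xi$ is the set of points of $\Lambda$ in a full-dimensional rational polyhedral cone. For $\xi\in\Xi$, the vector $(a_{j,t})_t$ is the string of an element $b_j\in B(\lambda_j)$ of weight $\nu_j$.

Order $\Lambda$ lexicographically by the data
\[
\deg\xi;\quad\lambda_1,\dots,\lambda_{2r};\quad\nu_1,\dots,\nu_{2r};\quad a_{1,1},a_{1,2},\dots,a_{2r,N}.
\]
This order is total and compatible with addition. Each element of $\Xi$ has finitely many predecessors in $\Xi$. For $0\neq x\in\Ll^\kk$, the \emph{leading exponent} $\lead(x)$ is the largest $\xi$ such that $\phi_\xi$ occurs in $x$.

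Given $\xi,\eta\in\Lambda$, unprimed functions are evaluated at $\xi$ and primed ones at $\eta$. Put $\theta\wedge\vartheta=(\theta,\vartheta')-(\theta',\vartheta)$, and
\begin{equation}\label{omega}
\omega(\xi,\eta)=-\sum_{j,t}\theta_{j,t-1}\wedge\theta_{j,t}-\sum_{h<j}\nu_h\wedge\nu_j .
\end{equation}

\begin{prop}\label{prod}
For $\xi,\eta\in\Xi$, the product $\phi_\xi\phi_\eta$ has leading exponent $\xi+\eta$, and its leading coefficient $u(\xi,\eta)$ is a unit of $A$. Moreover $u(\xi,\eta)=q^{\omega(\xi,\eta)}u(\eta,\xi)$.
\end{prop}

\begin{proof}
By (B1), we may compute in tensor products of the modules $\gr_\lambda$. In (P), a nonconstant term of $\hat R^{\pm1}$ lowers the weight in one slot and raises it in a later slot. Since $\bullet$ adds weights, these terms only contribute exponents smaller than $\xi+\eta$. The diagonal part for the pair $h<j$ contributes $q^{(\nu'_h,\nu_j)}$ or $q^{-(\nu_h,\nu'_j)}$. In both cases the exponent antisymmetrizes to $-\nu_h\wedge\nu_j$.

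It remains to study $\bullet$ in one tensor factor. Given $0\neq x\in\gr_\lambda$, apply the last nonvanishing divided power of $e_{i_1}$ in the slot $-$, then that of $e_{i_2}$, and so on up to $e_{i_N}$. Then do the same in the slot $+$. By (B2), the $2N$ exponents used form the lexicographically largest pair of strings occurring in $x$. The result is a unit multiple of $c\,\delta_\lambda$, where $c$ is the coefficient of that pair.

Let $x,y$ be weight vectors whose last nonvanishing divided powers of $e_i$ in a given slot are the $k$-th and the $k'$-th. The formula for $\Delta(F_i^{(k+k')})$ gives
\[
e_i^{(k+k')}(x\bullet y)=q_i^{-kk'}q^{-k'(\alpha_i,\wt x)}\,e_i^{(k)}x\bullet e_i^{(k')}y,
\]
and higher divided powers kill $x\bullet y$. Apply this $2N$ times to a product of two basis vectors, and use \eqref{top}. We find that the largest pair of strings in the product is the sum of the two given pairs, and that its coefficient is a unit.

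The same operators apply to the product in the opposite order. At the step $t$ of the slot $j$ we have $\wt x=\theta_{j,t-1}$ and $k'\alpha_{i_t}=\theta'_{j,t}-\theta'_{j,t-1}$. So the two scalars at this step have ratio $q^{-\theta_{j,t-1}\wedge\theta_{j,t}}$.
\end{proof}

\subsection{Leading terms of invariants}
Define
\[
\Gamma=\{\xi\in\Xi:\ \sigma_{2r}=0,\ \ \varepsilon_i(b_j)\leq\langle\sigma_{j-1},\alpha_i^\vee\rangle\text{ for all }i,j\}.
\]
By repeated use of (B4), the number of elements of $\Gamma$ with given $(\lambda_j)$ is $\dim\big(\bigotimes_jV(\lambda_j)\big)^{\mathfrak g}$.

\begin{lem}\label{key}
If $\kk$ is a field and $0\neq x\in\Mm^\kk$, then $\lead(x)\in\Gamma$.
\end{lem}

\begin{proof}
In each block $\Ll_{1,0}$, apply $R$ with first leg in the slot $\alpha^-$ and second leg in the slot $\beta^+$. As in the previous proof, this preserves leading exponents. It intertwines the coadjoint action with the tensor product of the slot actions taken in the order $1,\dots,2r$. So we may assume that $x$ is invariant for the latter action.

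Let $(\lambda_j)$ be the weights of $\lead(x)$, and let $x_0$ be the class of $x$ in the corresponding tensor product of modules $\gr_\lambda$. Inductively, let $x_j$ be the component of $x_{j-1}$ of largest weight $\nu_j$ in the slot $j$. Then $\lead(x)$ occurs in $x_{2r}$, and $\sigma_{2r}=0$. We use the subscripts $j$ and $\geq j$ for the actions on the slot $j$ and on the slots $j,\dots,2r$.

We claim that $x_{j-1}$ is killed by all $f^{(k)}_{i,\geq j}$ with $k\geq1$. For $j=1$ this is invariance. By the maximality of $\nu_j$, the component of $f^{(k)}_{i,\geq j}x_{j-1}$ of weight $\nu_j$ in the slot $j$ is $f^{(k)}_{i,\geq j+1}x_j$. The claim follows by induction.

For the action on the slots $\geq j$, the vector $x_{j-1}$ has weight $-\sigma_{j-1}$. By the claim, the module which it generates under the $i$-th quantum $\mathfrak{sl}_2$ has its weights in $-\sigma_{j-1}+\mz_{\geq0}\alpha_i$. This set of weights is stable under $s_i$. Hence $c=\langle\sigma_{j-1},\alpha_i^\vee\rangle$ is nonnegative, and $e^{(k)}_{i,\geq j}x_{j-1}=0$ for $k>c$.

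Taking the component of weight $\nu_j+k\alpha_i$ in the slot $j$, we get $e^{(k)}_{i,j}x_j=0$ for $k>c$. The operator $e^{(k)}_{i,j}$ preserves the weights in the other slots, so it also kills $x_{2r}$. Applying (B2) to the largest value of $\varepsilon_i(b_j)$ occurring in $x_{2r}$, we see that this value is at most $c$.
\end{proof}

\begin{teo}\label{toric}
There are elements $M_\gamma\in\Mm^A$, for $\gamma\in\Gamma$, of the form $M_\gamma=\phi_\gamma+(\text{lower terms})$, which form a basis of $\Mm^\kk$ for every $\kk$. They satisfy
\begin{equation}\label{mult}
M_\gamma M_\delta\in u(\gamma,\delta)M_{\gamma+\delta}+\sum_{\gamma'<\gamma+\delta}A\,M_{\gamma'} .
\end{equation}
The set $\Gamma$ consists of the points of $\Lambda$ in a rational polyhedral cone.
\end{teo}

\begin{proof}
Let $F$ be the span of the $\phi_\xi$ of degree at most some bound. It is a $U$-submodule, free of finite rank over $A$. There is a map $\partial\colon F\to F'$ of finite free $A$-modules whose kernel, after any base change, is the module of invariants. Write $F=F_1\oplus F_2$, where $F_1$ is spanned by the $\phi_\xi$ with $\xi\in\Gamma$ and $F_2$ by the others.

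By Lemma \ref{key}, $\partial|_{F_2}$ is injective over every residue field of $A$. Hence it is split injective. Over $\mq(v)$ the module $F$ is semisimple, and the count preceding Lemma \ref{key} shows that $\ker\partial$ has dimension $\operatorname{rank}F_1$. So $\partial(F)$ has the same rank as the direct summand $\partial(F_2)$ of $F'$ which it contains. It follows that $\partial(F)=\partial(F_2)$.

Thus, for each $\phi_\gamma\in F_1$, there is a unique invariant $M_\gamma\in\phi_\gamma+F_2$. By uniqueness it does not depend on the bound. By Lemma \ref{key}, its leading exponent is $\gamma$. We have $F=\big(\bigoplus AM_\gamma\big)\oplus F_2$, and $\partial|_{F_2}$ remains injective after any base change. This proves the first claim.

Proposition \ref{prod} now gives $\Gamma+\Gamma\subset\Gamma$ and \eqref{mult}. By (B3), $\Gamma$ is the set of lattice points in a finite union of rational polyhedral cones. Since $\Gamma$ is stable under addition, this union is convex. So it is itself a rational polyhedral cone.
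\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The first claim is contained in Theorem \ref{toric}. Let $(B,\Gamma_B)$ be $(\Ll^\kk,\Xi)$ or $(\Mm^\kk,\Gamma)$. In the first case put $M_\xi=\phi_\xi$, so that \eqref{mult} holds in both. By Gordan's lemma, the monoid $\Gamma_B$ is finitely generated.

By \eqref{mult} and induction on the order, the $M_\gamma$ indexed by generators of $\Gamma_B$ generate $B$. If $\kk$ is a domain, then $\lead(xy)=\lead(x)+\lead(y)$, so $B$ is a domain.

For a left or right ideal $I$ of $B$, let $\mathfrak a_\gamma(I)\subset\kk$ be the ideal of coefficients of $M_\gamma$ in the elements of $I\cap\sum_{\gamma'\leq\gamma}\kk M_{\gamma'}$. By \eqref{mult}, $\mathfrak a_\gamma(I)\subset\mathfrak a_{\gamma+\delta}(I)$. Hence $\bigoplus_\gamma\mathfrak a_\gamma(I)t^\gamma$ is an ideal of the commutative monoid algebra $\kk[\Gamma_B]$. Two nested ideals of $B$ with the same associated ideal are equal, by induction on the order. If $\kk$ is Noetherian then so is $\kk[\Gamma_B]$, and therefore so is $B$.

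Finally, let $\kk$ be a field. Then $\lead$ extends to the division ring of fractions of $B$. Let $x\neq0$ be a fraction with $xI\subset I$, for a nonzero two-sided ideal $I$, and take $0\neq y\in I$. Then $k\lead(x)+\lead(y)\in\Gamma_B$ for all $k\geq0$. So $\gamma=\lead(x)$ lies in the cone of $\Gamma_B$, that is, $\gamma\in\Gamma_B$. For a suitable $c\in\kk$, the fraction $x-cM_\gamma$ is zero or has a smaller leading exponent, and it still maps $I$ into $I$. By induction, $x\in B$. The same argument applies on the right, so $B$ is a maximal order \cite[5.1.4]{MR}. \qed

\medskip
The following consequence is used in Section \ref{closed}.

\begin{lem}\label{free}
If $E$ is a finitely generated $\Ll^A$-module, then $E[h^{-1}]$ is free over $A[h^{-1}]$ for some $0\neq h\in A$.
\end{lem}

\begin{proof}
We may assume $E=\Ll^A/I$. This module has an exhaustive filtration indexed by $\Xi$, with successive quotients $A/\mathfrak a_\xi(I)$. The $\xi$ with $\mathfrak a_\xi(I)\neq0$ form an ideal of the monoid $\Xi$, generated by finitely many elements $\xi_1,\dots,\xi_k$. Take $h\neq0$ in $\bigcap_i\mathfrak a_{\xi_i}(I)$. After inverting $h$, each successive quotient is $0$ or $A[h^{-1}]$.
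\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section $\kk$ is a field in which $v$ has finite order $\ell$.

\subsection{The center}

\begin{lem}\label{transp}
Let $L$ be the simple left $U\otimes_A\kk$-module of highest weight $\lambda\in\ell P_+$. For every finite-dimensional module $V$, the operator $\hat R$ is the identity on $L\otimes V$ and on $V\otimes L$.
\end{lem}

\begin{proof}
The operator $T=R_{21}R-1$ is an endomorphism of the module $L\otimes V$. Let $x_\lambda$ be the highest weight vector of $L$. Since $q^{(\lambda,\mu)}=1$ for all $\mu\in P$, the space $T(x_\lambda\otimes V)$ has no component in $x_\lambda\otimes V$. This space is stable under all $E_i^{(k)}$, because $x_\lambda\otimes V$ is. If it were nonzero, its components of largest $L$-weight would give a nonzero vector of $L$, of weight different from $\lambda$, killed by all $E_i^{(k)}$ with $k\geq1$. This is impossible, as $L$ is simple.

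Since $x_\lambda\otimes V$ generates $L\otimes V$, we get $R=R_{21}^{-1}$. The nondiagonal part of $R$ raises $L$-weights and that of $R_{21}^{-1}$ lowers them. So both vanish.
\end{proof}

Let $(B,\Gamma_B)$ be as in the proof of Theorem \ref{T1}, and let $Z$ be the center of $B$. For a set $S$ of exponents, let $S_t$ be its subset of elements of degree at most $t$. Suppose that $S\subset\lead(Z\setminus0)$, and that $k$ elements of $B$ of degree at most $c$ are linearly independent over $Z$. Comparing dimensions gives
\begin{equation}\label{count}
k\,|S_t|\leq|(\Gamma_B)_{t+c}|\qquad\text{for all }t.
\end{equation}

\begin{lem}\label{PI}
The domains $\Ll^\kk$ and $\Mm^\kk$ satisfy a polynomial identity.
\end{lem}

\begin{proof}
Take $\lambda\in\ell P_+$ and $L$ as above. The coefficient of $V(\lambda)$ between the highest covector and the highest vector specializes to a coefficient of $L$. By (B2), applying divided powers to it in the two slots gives coefficients $z$ of $L$ with leading exponent $(\lambda;b,b')$, for any $b$ and $b'$ of extremal weights. These weights lie in $\ell P$.

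By Lemma \ref{transp} and the identity $(S\otimes S)R=R$, the operators $R^{\pm1}$ act trivially whenever one leg acts in a slot of $z$. Place $z$ in any tensor factor of $\Ll^\kk$. By (P), its left and right products with any element are the factorwise $\star$-products. The relation $R\Delta=\Delta^{\rm cop}R$ gives $z\star\alpha=\alpha\star z$ for all $\alpha\in\Oo\otimes_A\kk$. So $z$ is central.

If $\lambda$ is regular, the last nonzero entry in the string of the element of weight $s_{i_1}\cdots s_{i_t}\lambda$ is the $t$-th. Hence the leading exponents of the elements $z$ span $\Lambda\otimes\mq$. The monoid $S$ which they generate satisfies $|S_t|\geq c_0t^{\operatorname{rank}\Lambda}$ for some $c_0>0$ and all large $t$. By \eqref{count}, $\Ll^\kk$ has finite rank over its center. So it satisfies a polynomial identity, and so does its subalgebra $\Mm^\kk$.
\end{proof}

Let $\Lambda_B$ be the lattice generated by $\Gamma_B$, and put
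\[
\Lambda_B^\perp=\{\xi\in\Lambda_B:q^{\omega(\xi,\eta)}=1\text{ in }\kk\text{ for all }\eta\in\Lambda_B\},\qquad\iota=[\Lambda_B:\Lambda_B^\perp].
\]
The index $\iota$ divides a power of $\ell$, and it depends on $\kk$ only through $\ell$.

\begin{prop}\label{center}
We have $\lead(Z\setminus0)=\Gamma_B\cap\Lambda_B^\perp$. The ring $Z$ is a finitely generated normal domain, $B$ is a finite $Z$-module, and $(\operatorname{PIdeg}B)^2=\iota$.
\end{prop}

\begin{proof}
By Lemma \ref{PI} and Posner's theorem, $\mathcal D=B\otimes_Z\operatorname{Frac}Z$ is a central division algebra of finite degree $d=\operatorname{PIdeg}B$. By Proposition \ref{prod}, $\lead(Z\setminus0)\subset\Lambda_B^\perp$. Each coset of $\Lambda_B^\perp$ in $\Lambda_B$ meets $\Gamma_B$, and elements with leading exponents in distinct cosets are independent over $Z$. Hence $d^2\geq\iota$.

Suppose first that $d$ is invertible in $\kk$. Let $\gamma\in\Gamma_B\cap\Lambda_B^\perp$ and $x=M_\gamma$. For $0\neq y\in B$, the products $xy$ and $yx$ have the same leading term. So every conjugate of $x$ in $\mathcal D$ differs from $x$ by an element of smaller leading exponent. By Wedderburn's factorization theorem \cite[(16.9)]{Lam}, the reduced trace $\operatorname{Trd}(x)$ is a sum of $d$ conjugates of $x$. Therefore $\lead(\operatorname{Trd}x)=\gamma$.

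The trace ring of $B$ shares a nonzero ideal with $B$ \cite[Section 13.9]{MR}. Since $B$ is a maximal order, it equals its trace ring, and $\operatorname{Trd}(x)\in Z$. This proves the first claim. With $S=\Gamma_B\cap\Lambda_B^\perp$, the ratio $|(\Gamma_B)_{t+c}|/|S_t|$ tends to $\iota$. So \eqref{count} gives $d^2\leq\iota$.

This applies in characteristic $0$. If $\kk$ has characteristic $p>0$, it is an algebra over $\mz[\zeta]$, where $\zeta=e^{2\pi i/\ell}$ and $v=\zeta$. The form of $B$ over $\mz[\zeta]$ embeds in its form over $\mc$, so it satisfies the standard identity of degree $2\sqrt\iota$. Hence $B$ does too, and $d^2=\iota$. As $p\nmid\ell$, the integer $d$ is invertible in $\kk$, and the previous argument applies.

Finally, $S$ is a finitely generated monoid, and $\Gamma_B$ is a finite union of translates of $S$. By induction on leading exponents, $Z$ is finitely generated and $B$ is finite over $Z$. The center of a maximal order is integrally closed.
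\end{proof}

\subsection{The form $\omega$}
It remains to compute $\iota$. Put $\sigma=\sigma_{2r}$; this maps $\Lambda$ onto $Q$. Define
\[
\rho_{j,t}=a_{j,t}+\langle\theta_{j,t-1}-\sigma_j,\alpha_{i_t}^\vee\rangle,\qquad\tau_j=\sigma_j+\sigma_{\bar\jmath}^*-\lambda_j .
\]
Note that $\tau_{\bar\jmath}=\tau_j^*$. Expanding in the coordinates $\lambda'_j,a'_{j,t}$ of $\eta$, we have
\begin{align*}
\sum_t\theta_{j,t-1}\wedge\theta_{j,t}&=(\nu_j-\lambda_j,\lambda_j')+\sum_ta'_{j,t}(\alpha_{i_t},\theta_{j,t-1}+\theta_{j,t}-\nu_j),\\
\sum_{h<j}\nu_h\wedge\nu_j&=\sum_j\Big(\sigma_{j-1}+\sigma_j-\sigma,\ \lambda'_j-\sum_ta'_{j,t}\alpha_{i_t}\Big).
\end{align*}
We add these, use $\nu_j+\sigma_{j-1}=\sigma_j$, and group the slots $j$ and $\bar\jmath$. This gives
\begin{equation}\label{form}
-\omega(\xi,\eta)=2\sum_{j,t}d_{i_t}\rho_{j,t}a'_{j,t}+2\sum_{j<\bar\jmath}(\tau_j,\lambda'_j)-(\sigma,\sigma').
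\end{equation}

By definition, $\theta_{j,t}-\sigma_j=s_{i_t}(\theta_{j,t-1}-\sigma_j)+\rho_{j,t}\alpha_{i_t}$. Iterating from $\theta_{j,0}-\sigma_j=-\sigma_{j-1}$, we get
\begin{equation}\label{refl}
\lambda_j=\sigma_j+\sigma_{j-1}^*+\beta_j,\qquad\text{where }\ \beta_j=\sum_t\rho_{j,t}\,s_{i_N}\cdots s_{i_{t+1}}\alpha_{i_t}.
\end{equation}
So an element of $\Lambda$ amounts to a choice of $\sigma_j\in P$ and $\rho_{j,t}\in\mz$ for which \eqref{refl} gives $\lambda_{\bar\jmath}=\lambda_j^*$. If $\rho_{j,t}=-\langle c,\alpha_{i_t}^\vee\rangle$ for all $t$, with $c\in P$, then the recursion has the constant solution $-c$. In that case $\beta_j=-c-c^*$.

Let $P_1=\{c\in P:q^{2(c,Q)}=1\}$, that is, the set of $c$ such that $l_i$ divides $\langle c,\alpha_i^\vee\rangle$ for all $i$. We have $Q_1\subset X\subset P_1$, and $X$ and $P_1$ are stable under $W$. Writing $c-w_0c$ as a telescoping sum shows that $c+c^*\in Q_1$ for $c\in P_1$. Consider the sublattices
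\begin{align*}
\Lambda^X&=\{\lambda_j\in X,\ a_{j,t}\in l_{i_t}\mz\}=\{\sigma_j\in X,\ \rho_{j,t}\in l_{i_t}\mz\},\\
\Lambda_1&=\{\tau_j\in X,\ \rho_{j,t}\in l_{i_t}\mz\}.
\end{align*}
The two descriptions of $\Lambda^X$ agree by induction on $t$. Let $\Pi\cong P^n$ be the lattice where all $\rho_{j,t}$ vanish, and $\sigma_j=0$ unless $j$ is the first slot of a block $\Ll_{0,1}$. All $\tau_j$ vanish on $\Pi$.

\begin{lem}\label{L1}
We have $\Lambda_1=\Lambda^X+\Pi$. Consequently $\sigma(\Lambda_1)=Q_1$, $[\Lambda_1:\Lambda^X]=|P/X|^n$, and $[\Lambda:\Lambda_1]=|P/X|^{2g}\prod_{\alpha>0}l_\alpha^{2r}$.
\end{lem}

\begin{proof}
The inclusion $\supset$ is clear. On $\Lambda_1$ we have $\beta_j\in X$, so \eqref{refl} gives $\sigma_{\bar\jmath}\equiv\sigma_{j-1}\pmod X$ for all $j$. For a block $\Ll_{1,0}$ with slots $j+1,\dots,j+4$, this says that $\sigma_j,\dots,\sigma_{j+4}$ are all congruent. For a block $\Ll_{0,1}$ with slots $j+1,j+2$, it says that $\sigma_{j+2}\equiv\sigma_j$. Since $\sigma_0=0$, subtracting an element of $\Pi$ puts all $\sigma_j$ in $X$. For the last index, note that $\prod_tl_{i_t}=\prod_{\alpha>0}l_\alpha$.
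\end{proof}

\subsection{The PI degree of $\Ll$}
Here $\Lambda_B=\Lambda$. For $c\in P$, let $\zeta_c\in\Lambda$ be given by $\sigma_j=0$ and $\rho_{j,t}=-\langle c,\alpha_{i_t}^\vee\rangle$ for all $j,t$. It has $\tau_j=c+c^*$, so \eqref{form} gives $-\omega(\zeta_c,\eta)=2(c,\sigma')$. Moreover $\zeta_c\in\Lambda_1$ if and only if $c\in P_1$. Hence $\Lambda_2=\Lambda_1+\{\zeta_c\}_{c\in P}$ contains $\Lambda_1$ with index $\prod_il_i$.

Let $\xi\in\Lambda^\perp$. Taking for $\eta$ the coordinate vector of $a'_{j,t}$ in \eqref{form}, we get $q^{2d_i\rho_{j,t}+(\sigma,\alpha_i)}=1$, where $i=i_t$. So there is $c\in P$ such that $\rho_{j,t}\equiv-\langle c,\alpha_{i_t}^\vee\rangle\pmod{l_{i_t}}$ for all $j,t$, and $q^{(2c-\sigma,Q)}=1$. Then \eqref{form} shows that the $\tau_j$ of $\xi-\zeta_c$ lie in $X$. Thus $\Lambda^\perp\subset\Lambda_2$.

For $\xi_1\in\Lambda_1$ we have $q^{-\omega(\xi_1+\zeta_c,\eta)}=q^{(2c-\sigma(\xi_1),\sigma')}$. So $\Lambda_2/\Lambda^\perp$ is the group of characters $q^{(\mu,\cdot)}$ of $Q$ with $\mu\in2P+Q_1$. Those with $\mu\in2P$ are exactly the $\prod_il_i$ characters which are trivial on $Q_1$. Hence $[\Lambda_2:\Lambda^\perp]=\kappa^2\prod_il_i$, and
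\[
\iota=\kappa^2[\Lambda:\Lambda_1]=\kappa^2|P/X|^{2g}\prod_{\alpha>0}l_\alpha^{2r}.
\]

\subsection{The PI degree of $\Mm$}
Assume $r\geq2$, and put
\[
\Lambda_0=\{\xi\in\Lambda:\sigma=0,\ \rho_{1,t}=\rho_{2r,t}=0\text{ for all }t\}.
\]
These conditions say that $\sigma=0$, $a_{1,t}=0$, and $\theta_{2r,t}=s_{i_t}\theta_{2r,t-1}$. So $\Lambda_0$ is identified with the kernel of the surjection
\begin{equation}\label{ker}
P^r\oplus\mz^{(2r-2)N}\longrightarrow Q,\qquad\big(\lambda_j,(a_{j,t})_{1<j<2r}\big)\longmapsto\sum_{j\neq2r,\overline{2r}}\lambda_j-\sum_{1<j<2r}\sum_ta_{j,t}\alpha_{i_t}.
\end{equation}
It has rank $(r-1)\dim\mathfrak g$, and it projects onto $P^r$.

For $\xi\in\Gamma$, the inequalities for $j=1$ and $j=2r$ say that $b_1$ is highest and $b_{2r}$ is lowest. Hence $\Gamma\subset\Lambda_0$. By Theorem \ref{toric} at $v=1$, the rank of $\Gamma$ is the growth exponent of $\mc[G^r]^G$, that is, its Krull dimension $(r-1)\dim\mathfrak g$. As $\Gamma$ contains all the lattice points of its cone, $\Lambda_B=\Lambda_0$.

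For $c\in P$, let $\pi_c\in\Lambda_0$ be given by $\sigma_j=c+c^*$ for $0<j<2r$, and $\rho_{j,t}=-\langle c,\alpha_{i_t}^\vee\rangle$ for $1<j<2r$. By \eqref{refl}, all its $\lambda_j$ equal $c+c^*$. Its $\tau_j$ equal $c+c^*$, except that $\tau_{2r}=\tau_{\overline{2r}}=0$. By \eqref{form}, for $\eta\in\Lambda_0$ the number $-\omega(\pi_c,\eta)/2$ is the inner product of $c$ with the image of $\eta$ under \eqref{ker}, which is $0$. So $\pi_c\in\Lambda_0^\perp$. Also $\Lambda_1\cap\Lambda_0\subset\Lambda_0^\perp$, by \eqref{form}.

Conversely, let $\xi\in\Lambda_0^\perp$. Test it against the differences of the coordinate vectors of $a'_{j,t}$ and $a'_{h,u}$, where $1<j,h<2r$ and $i_t=i_u$. This shows that, for $1<j<2r$, the class of $\rho_{j,t}$ modulo $l_{i_t}$ depends only on $i_t$. After subtracting some $\pi_c$, we may assume that $\rho_{j,t}\in l_{i_t}\mz$ for all $j,t$. Since $\Lambda_0$ projects onto $P^r$, \eqref{form} then gives $\tau_j\in X$. Hence
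\[
\Lambda_0^\perp=(\Lambda_1\cap\Lambda_0)+\{\pi_c\}_{c\in P}.
\]

We now count indices. We have $\pi_c\in\Lambda_1$ if and only if $c\in P_1$, so $[\Lambda_0^\perp:\Lambda_1\cap\Lambda_0]=\prod_il_i$. Since $\Pi\subset\Lambda_0$, Lemma \ref{L1} gives $[\Lambda_1\cap\Lambda_0:\Lambda^X\cap\Lambda_0]=|P/X|^n$. The map \eqref{ker} sends the sublattice $\{\lambda_j\in X,\ a_{j,t}\in l_{i_t}\mz\}$ onto $Q_1$, so
\[
[\Lambda_0:\Lambda^X\cap\Lambda_0]=|P/X|^r\prod_{\alpha>0}l_\alpha^{2r-2}\prod_il_i^{-1}.
\]
Therefore $\iota=|P/X|^{2g}\prod_{\alpha>0}l_\alpha^{2r-2}\prod_il_i^{-2}$. With Proposition \ref{center}, this proves Theorem \ref{T2}. \qed

\medskip
The next statement is proved in \cite{BFR2} for odd $D$ and for $\mathfrak{sl}_2$. It is conjectured there for even $D$; see the discussion following Theorem 1.2 of that paper.

\begin{cor}\label{conj}
Let $\mathfrak g$ be simple, let $l$ be odd and coprime to $D$ and to the $d_i$, and let $v\in\mc$ have order $Dl$. Then $\Ll^\mc_{g,n}$ has PI degree $(D/\gcd(2,D))^g\,l^{\,g\dim\mathfrak g+nN}$.
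\end{cor}

\begin{proof}
Here $\kappa=1$, $l_\alpha=l$, and $X=\{\lambda:2(\lambda,P)\subset l\mz\}$. The form on $P$ is perfect at the primes dividing $l$, so these contribute $l^m$ to $|P/X|$. The remaining factor is the index of $\{\lambda:2(\lambda,P)\subset\mz\}$ in $P$. It is $1$ if $D\leq2$. Otherwise $\mathfrak g$ is simply laced and $P/Q$ is cyclic of order $D$, so the index is $|2(P/Q)|=D/\gcd(2,D)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{closed}

Let $g\geq2$, $\Ll=\Ll_{g,0}$ and $d=\dim G$. Let $\varepsilon$ be the counit of $\Ll_{0,1}$, which is a character. We use the following known facts.

\begin{itemize}
\item[(C1)] The quantum moment map is an algebra morphism $\mu\colon\Ll_{0,1}\to\Ll$ whose image commutes with $\Mm$. On matrices of coefficients it is a product of $g$ commutators, normalized by the ribbon element, so it is defined over $A$. At $v=1$ it is the pull-back by the corresponding product of commutators $w\colon G^{2g}\to G$. Put
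\[
\Qq=\Ll^A/\Ll^A\mu(\ker\varepsilon).
\]
The skein algebra of the closed surface is the quotient of $\Mm^{\mc(v)}$ by the kernel of its map to $\Qq\otimes_A\mc(v)$. See \cite{BFR}.
\item[(C2)] The scheme $Y=w^{-1}(1)$ is integral, of codimension $d$. Indeed, it is irreducible \cite{Li}, and $w$ is a submersion at representations with Zariski dense image \cite{Go}. So $Y$ is a generically reduced local complete intersection, hence reduced.
\item[(C3)] Let $p$ be a sufficiently large prime, and let the subscript $\zeta$ denote specialization to $\mc$ at a primitive $p$-th root of unity $v=\zeta$. The Frobenius map embeds $Z=\mc[G^{2g}]$ in the center of $\Ll_\zeta$, and $\Ll_\zeta$ is free of finite rank over $Z$. Let $\mathfrak m\subset Z$ be the ideal of the trivial representation. Restriction to the small quantum group $u_\zeta$ identifies $\Ll_\zeta/\mathfrak m\Ll_\zeta$ with $(u_\zeta^*)^{\otimes2g}$. See \cite[Theorems 1.1 and 1.2]{BFR2}. On the central subalgebra $\mc[G]\subset(\Ll_{0,1})_\zeta$, the map $\mu$ is $w^*$, because $R$ and the ribbon element act trivially on Frobenius pull-backs; see \cite{GJS,BFR2}.
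\item[(C4)] The De Concini--Kac algebra $U_\zeta$ is free over an Ore localization of $(\Ll_{0,1})_\zeta$, compatibly with counits \cite[Proposition 4.2]{BR}. It has global dimension $d$ \cite{BG}.
\end{itemize}

\begin{lem}\label{supp}
If $E$ is a nonzero $\Ll_\zeta$-submodule of $\Qq_\zeta$, then $E\neq\mathfrak mE$.
\end{lem}

\begin{proof}
Put $B=(\Ll_{0,1})_\zeta$. By (C4), the left $B$-module $\mc_\varepsilon$ has flat dimension at most $d$. As $B$ is Noetherian, $\mc_\varepsilon$ has a resolution $P_\bullet$ of length at most $d$ by finitely generated projective modules. By (C3), $C=\Ll_\zeta\otimes_BP_\bullet$ is a complex of finitely generated projective $Z$-modules, and $H_0(C)=\Qq_\zeta$.

If $f\in\mc[G]\subset B$ vanishes at $1$, then multiplication by $f$ is null-homotopic on $P_\bullet$. So $w^*f$ kills the homology of $C$, which is therefore supported on $Y$. The ring $Z$ is regular and $Y$ has codimension $d$. By the acyclicity lemma \cite[Lemme 1.8]{PeS}, $C$ is exact in positive degrees.

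Hence $\Qq_\zeta$ has projective dimension at most $d$ over $Z$. By the Auslander--Buchsbaum formula, its associated primes have height at most $d$. By (C2), the only possible one is the generic point of $Y$. So $E$ has support $Y$. Since $Y$ contains the trivial representation, Nakayama's lemma gives $E\neq\mathfrak mE$.
\end{proof}

Put $\hbar=v-1$, $\mathfrak o=\mq[v]_{(\hbar)}$ and $\Qq_{\mathfrak o}=\Qq\otimes_A\mathfrak o$.

\begin{lem}\label{sep}
The $\mathfrak o$-module $\Qq_{\mathfrak o}$ is torsion-free, and $\bigcap_k\hbar^k\Qq_{\mathfrak o}=0$.
\end{lem}

\begin{proof}
Let $P_\bullet$ be a free resolution of $\mathfrak o_\varepsilon$ over $\Ll^{\mathfrak o}_{0,1}$, and put $C=\Ll^{\mathfrak o}\otimes P_\bullet$, the tensor product being over $\Ll^{\mathfrak o}_{0,1}$. All terms are flat over $\mathfrak o$, so
\[
H_1(C/\hbar C)=\operatorname{Tor}_1^{\mq[G]}(\mq[G^{2g}],\mq).
\]
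This vanishes by (C2), since local coordinates at $1\in G$ pull back to a regular sequence along $Y$. The long exact sequence of homology shows that $\hbar$ is injective on $H_0(C)=\Qq_{\mathfrak o}$.

Let $J\subset\Qq$ be the preimage of $\bigcap_k\hbar^k\Qq_{\mathfrak o}$. By Theorem \ref{T1} it is a finitely generated $\Ll^A$-module. By torsion-freeness, $J_{\mathfrak o}=\hbar J_{\mathfrak o}$, that is, $(J/\hbar J)\otimes_\mz\mq=0$. Hence there is an integer $b\geq1$ such that
\begin{equation}\label{div}
bJ\subset\hbar J .
\end{equation}

Suppose that $J_{\mathfrak o}\neq0$. By Lemma \ref{free}, there is $0\neq h\in A$ such that $J[h^{-1}]$ and $(\Qq/J)[h^{-1}]$ are free over $A[h^{-1}]$. Choose a large prime $p$ with $p\nmid b$ and $h(\zeta)\neq0$. Then $J_\zeta$ is nonzero and embeds in $\Qq_\zeta$. By Lemma \ref{supp}, $J_\zeta/\mathfrak mJ_\zeta\neq0$.

Let $\bar J$ be the image of $J$ in this complex vector space. It spans the space, so it is a nonzero torsion-free $\mz[\zeta]$-module. The algebra $u_\zeta$ has a finite basis of specializations of elements of $U$, and on these the elements of $\Oo$ take values in $\mz[\zeta]$. By (C3), the image of $\Ll^A$ in $\Ll_\zeta/\mathfrak m\Ll_\zeta$ is therefore a finitely generated $\mz[\zeta]$-module. Hence so is $\bar J$.

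It follows that $\bar J/(\zeta-1)\bar J$ is a nonzero vector space over $\mz[\zeta]/(\zeta-1)=\mathbb F_p$. By \eqref{div} it is killed by $b$, which contradicts $p\nmid b$.
\end{proof}

We can now prove Theorem \ref{T3}. Put $\mathfrak o'=\mathfrak o\otimes_\mq\mc$, a localization of $\mc[v]$. By Lemma \ref{sep}, the module $\Qq'=\Qq_{\mathfrak o}\otimes_\mq\mc$ is flat over $\mathfrak o'$ and $\hbar$-adically separated. It embeds in $\Qq\otimes_A\mc(v)$, and $\Qq'/\hbar\Qq'=\mc[Y]$.

Take two nonzero elements of the skein algebra. After rescaling, they are represented by $x,y\in\Mm^{\mathfrak o'}$ whose classes $\bar x,\bar y\in\Qq'$ are nonzero. By separatedness, $\bar x=\hbar^a\bar x_1$ and $\bar y=\hbar^c\bar y_1$, where $x_1,y_1\in\Ll^{\mathfrak o'}$ have nonzero images in $\mc[Y]$.

By (C1), $\mu(\ker\varepsilon)$ kills $\bar y$. By torsion-freeness it also kills $\bar y_1$. Therefore
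\[
\overline{xy}=x\,\bar y=\hbar^{a+c}\,x_1\bar y_1 .
\]
Modulo $\hbar$, the element $x_1\bar y_1$ is a product of two nonzero elements of the domain $\mc[Y]$. So $\overline{xy}\neq0$. \qed

\end{document}
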